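\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\h}{\hbar}
\newcommand{\Vave}{V^{\mathrm{ave}}}
\newcommand{\inner}[2]{\langle#1,#2\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A short proof of the Szeg\H{o} theorem for Landau clusters]{Eigenvalue clusters of the Landau Hamiltonian: A short proof of the Szeg\H{o} limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hernandez-Duenas, P\'erez-Esteva, Uribe and Villegas-Blas showed that, when the
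field strength and the cluster index grow proportionally, the eigenvalues in a
cluster of the perturbed Landau Hamiltonian are distributed like the averages of
the potential over circles of a fixed radius. We give a short, self-contained
proof. The trace is computed in a family of explicit eigenfunctions of the
unperturbed operator, one for each circle, and the limit follows from the
spectral theorem and dominated convergence. No perturbation series, reduced
operator or pseudo-differential calculus is needed. The proof covers all
continuous short-range potentials, with the optimal power condition on the test
function at the origin.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A charged quantum particle in the plane, placed in a uniform transverse magnetic
field of strength $B>0$, is governed by the Landau Hamiltonian
\[
\widetilde\calH_0(B)=\frac12\Big(-i\partial_{x_1}+\frac B2x_2\Big)^2
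+\frac12\Big(-i\partial_{x_2}-\frac B2x_1\Big)^2 .
\]
This operator is self-adjoint on $L^2(\bbR^2)$, and its spectrum is the sequence
of infinitely degenerate eigenvalues $B(k+\frac12)$, $k=0,1,\ldots$. They
broaden into clusters when one adds a continuous potential $V:\bbR^2\to\bbR$ with
\begin{equation}\label{decay}
|V(x)|\le C(1+|x|)^{-\sigma},\qquad \sigma>1 .
\end{equation}
For $k$ fixed and $B\to\infty$, the limiting distribution of the $k$-th cluster
is given by the values of $V$ (Raikov \cite{R}). For $B$ fixed and $k\to\infty$
it is given, after rescaling, by the integrals of $V$ over lines (Pushnitski,
Raikov and Villegas-Blas \cite{PRV}).

We are concerned with the intermediate regime, introduced in \cite{HPUV1,HPUV2}.
Put $\h=2/B$ and
\[
\calH_0(\h)=\h^2\,\widetilde\calH_0(2/\h),\qquad \calH(\h)=\calH_0(\h)+\h^2V .
\]
Fix an energy $\calE>0$. Throughout the paper $\h$ and the integer $n\ge0$ are
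tied by
\begin{equation}\label{regime}
\h\,(2n+1)=\calE ,
\end{equation}
so that $\calE$ is the $n$-th eigenvalue of $\calH_0(\h)$. The cluster around
$\calE$ is described by the spectrum near the origin of
\[
A_n:=\frac{\calH(\h)-\calE}{\h^2}.
\]

Identify $\bbR^2$ with $\bbC$ by $z=x_1+ix_2$; all integrals over $\bbC$ are with
respect to Lebesgue measure. The classical trajectories of energy $\calE$ are the
circles of radius $r=\sqrt{\calE/2}$. The mean of $V$ on the one centered at $w$
is
\[
\Vave(w):=\frac1{2\pi}\int_0^{2\pi}V(w+re^{i\theta})\,d\theta .
\]
In this notation, Theorem 1.2 of \cite{HPUV1} reads:

\begin{theorem}[Hernandez-Duenas, P\'erez-Esteva, Uribe, Villegas-Blas]\label{Source}
If $V$ is a real Schwartz function, $\rho\in C_0^\infty(\bbR)$, and
$\rho(\lambda)/\lambda$ is continuous, then
\begin{equation}\label{szego}
\lim_{n\to\infty}\h\tr\rho(A_n)=\frac1\pi\int_\bbC\rho\big(\Vave(w)\big)\,dw .
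\end{equation}
\end{theorem}

\noindent (In \cite{HPUV1} the center is written $w=(P_2+iX_2)/\sqrt2$, which
turns $\frac1\pi\,dw$ into $\frac1{2\pi}\,dX_2\,dP_2$.)

The proof in \cite{HPUV1} proceeds by moments. A resolvent expansion, controlled
by Schatten norm estimates from \cite{PRV}, replaces the cluster by the
compression of $V$ to a Landau level. A metaplectic transformation turns the
compression into a Weyl operator on the line, whose symbol is an integral against
a Laguerre polynomial. That symbol is cut in two and estimated with a contour
integral and the Moyal product, and the symbol calculus then yields the moments.
The journal version \cite{HPUV2} is divided into the same steps and allows
continuous short-range potentials. We know of no other proof.

The purpose of this note is to obtain \eqref{szego} without any of these steps.
We prove it in the following form.

\begin{theorem}\label{Main}
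Let $V$ be a real continuous function satisfying \eqref{decay}. Let $\rho$ be a
continuous function of compact support on $\bbR$ such that
\begin{equation}\label{vanish}
|\rho(\lambda)|\le C|\lambda|^p\quad\text{for some } p>2/\sigma .
\end{equation}
Then $\rho(A_n)$ is of trace class for all large $n$, and \eqref{szego} holds.
\end{theorem}

Theorem \ref{Source} follows on taking $\sigma=3$ and $p=1$.

The idea of the proof is the following. Each center $w$ carries an explicit
eigenfunction $\varphi_{k,w}$ in the $k$-th Landau level, and $\varphi_{n,w}$
concentrates on the classical circle around $w$. Multiplying $\varphi_{n,w}$ by
the $j$-th Fourier mode of that circle produces, up to a small error,
$\varphi_{n+j,w}$. For $j\neq0$ this state belongs to another Landau level, and is
therefore almost orthogonal to the cluster. So the cluster sees only the zeroth
Fourier coefficient of $V$ on the circle, which is $\Vave(w)$. The theorem is
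obtained by integrating over $w$.

Several ingredients are well known. Limit theorems for clusters in terms of orbit
averages originate with Weinstein \cite{W}, and states concentrated on closed
orbits were used for the hydrogen atom in \cite{TV,UV}. Computing traces in
coherent states is Berezin's method \cite{Be}; a one-dimensional family of such
states also appears in \cite{PRV}, where it represents the compression of $V$.
The $\varphi_{k,w}$ go back to Malkin and Man'ko \cite{MM} and are now called
vortex states. Their resolution of the identity can be found in \cite{CF,RY} and
in \cite[\S3]{PR}, where it serves to study Hartree dynamics in a strong field.
The link between Fourier modes on an orbit and transitions $n\to n+j$ is
Heisenberg's correspondence principle \cite[\S48]{LL}. What we add is
Lemma \ref{MainLemma}, which applies this principle directly to functions of the
full operator $A_n$, and the deduction of \eqref{szego} from it.

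In \S2 we define the states and show that they localize on circles. The main
lemma occupies \S3, and Theorem \ref{Main} is proved in \S4. The appendix verifies
the resolution of the identity, so that the proof relies on none of the works
cited above.

\section{Coherent states on the classical orbits}

This section contains all the explicit computations that we need, apart from the
one in the appendix.

\subsection{Definition and trace formula}
For $w\in\bbC$ and $k=0,1,\ldots$ let
\begin{equation}\label{states}
g_w(z)=e^{(2z\bar w-|z|^2-|w|^2)/2\h},\qquad
\varphi_{k,w}(z)=\frac{(\bar z-\bar w)^k\,g_w(z)}{\sqrt{\pi\h^{k+1}k!}} .
\end{equation}
With $a=\h\partial_{\bar z}+z/2$ and $a^*=-\h\partial_z+\bar z/2$ one has
$\calH_0(\h)=2a^*a+\h$ and $[a,a^*]=\h$. Moreover $ag_w=0$ and
$(a^*)^kg_w=(\bar z-\bar w)^kg_w$. Hence the Schwartz function $\varphi_{k,w}$ is
an eigenfunction of $\calH_0(\h)$ with eigenvalue $\h(2k+1)$. By \eqref{regime},
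this says that
\begin{equation}\label{eigen}
\Big(A_n-\frac{2(k-n)}{\h}\Big)\varphi_{k,w}=V\varphi_{k,w}.
\end{equation}

Since $|g_w(z)|^2=e^{-|z-w|^2/\h}$, integration in polar coordinates gives
$\norm{\varphi_{k,w}}=1$ and, for $m=1,2,\ldots$,
\begin{equation}\label{moments}
\int_\bbC|z-w|^{2m}\,|\varphi_{k,w}(z)|^2\,dz=\h^m(k+1)\cdots(k+m).
\end{equation}
As $|\varphi_{k,w}(z)|$ depends on $z$ and $w$ only through $z-w$, Fubini's
theorem gives
\begin{equation}\label{fubini}
\int_\bbC\norm{V\varphi_{k,w}}^2\,dw=\norm{V}_{L^2}^2 ,
\end{equation}
which is finite because $\sigma>1$.

The next identity is standard. It amounts to Fourier inversion; see
Appendix \ref{Resolution}.

\begin{proposition}\label{Trace}
Let $T$ be a bounded operator on $L^2(\bbC)$ which is either non-negative or of
trace class. Then
\[
\pi\h\,\tr T=\sum_{k=0}^\infty\int_\bbC\inner{T\varphi_{k,w}}{\varphi_{k,w}}\,dw ,
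\]
where in the first case both sides may be infinite.
\end{proposition}

\subsection{Localization}\label{Loc}
Fix $w$, write $\varphi_k=\varphi_{k,w}$, and introduce clockwise polar
coordinates $z=w+se^{-i\theta}$. Let
\[
v(\theta)=V(w+re^{-i\theta})
\]
be the restriction of $V$ to the classical circle. We regard $s$, $e^{i\theta}$
and $v$ as functions of $z$, acting by multiplication.

\begin{lemma}\label{Localization}
As $n\to\infty$,
\[
\norm{(V-v)\varphi_n}\to0\qquad\text{and}\qquad
\norm{e^{ij\theta}\varphi_n-\varphi_{n+j}}\to0\quad\text{for each } j\in\bbZ .
\]
\end{lemma}

\begin{proof}
Let $r_k=\sqrt{\h(k+1)}$. By \eqref{states},
$\varphi_{k+1}=(s/r_k)\,e^{i\theta}\varphi_k$. Using $|t-1|\le|t^2-1|$ for
$t\geq0$, and then \eqref{moments} with $m=1,2$, we find
\begin{equation}\label{step}
\norm{\varphi_{k+1}-e^{i\theta}\varphi_k}
=\Big\|\Big(\frac s{r_k}-1\Big)\varphi_k\Big\|
\le\Big\|\Big(\frac{s^2}{r_k^2}-1\Big)\varphi_k\Big\|=\frac1{\sqrt{k+1}} .
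\end{equation}
Multiplication by $e^{i\theta}$ is unitary, so the second assertion follows by
applying \eqref{step} to each of the $|j|$ steps between $n$ and $n+j$.

Since $r_n^2=(\calE+\h)/2\to r^2$, \eqref{step} also shows that
$\norm{(s-r)\varphi_n}\to0$. The potential is bounded and uniformly continuous,
so for each $\epsilon>0$ there is $C_\epsilon$ with
$|V-v|\le\epsilon+C_\epsilon|s-r|$. This gives the first assertion.
\end{proof}

\section{The main lemma}

We now show that $\varphi_{n,w}$ is an approximate eigenvector of $\rho(A_n)$.
Let $\Pi_n$ be the spectral projector of $A_n$ for the interval $[-1/\h,1/\h]$.
The only perturbation theory we use is Chebyshev's inequality, in the following
form.

\begin{lemma}\label{Gap}
For all $w\in\bbC$ and $k\ne n$,
\[
\norm{\Pi_n\varphi_{k,w}}\le\frac{\h}{|k-n|}\,\norm{V\varphi_{k,w}},\qquad
\norm{(I-\Pi_n)\varphi_{n,w}}\le\h\,\norm{V\varphi_{n,w}} .
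\]
\end{lemma}

\begin{proof}
On $[-1/\h,1/\h]$ we have $|\lambda-2(k-n)/\h|\ge|k-n|/\h$, and on its complement
$|\lambda|\ge1/\h$. Both bounds therefore follow from \eqref{eigen} and the
spectral theorem.
\end{proof}

\begin{lemma}\label{MainLemma}
Let $\rho$ be bounded and continuous. For every $w\in\bbC$,
\[
\lim_{n\to\infty}\big\|\rho(A_n)\varphi_{n,w}-\rho(\Vave(w))\,\varphi_{n,w}\big\|=0 .
\]
\end{lemma}

\begin{proof}
Keep the notation of \S\ref{Loc} and put $c=\Vave(w)$. For each $j\ne0$,
Lemmas \ref{Localization} and \ref{Gap} give
\[
\norm{\Pi_ne^{ij\theta}\varphi_n}\le
\norm{e^{ij\theta}\varphi_n-\varphi_{n+j}}+\h\norm V_\infty\to0 .
\]
The continuous periodic function $v-c$ has mean zero, so it is a uniform limit of
linear combinations of the $e^{ij\theta}$ with $j\neq0$. Hence
$\norm{\Pi_n(v-c)\varphi_n}\to0$. Since $A_n\varphi_n=V\varphi_n$ by
\eqref{eigen}, another application of Lemma \ref{Localization} yields
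\begin{equation}\label{average}
\norm{\Pi_n(A_n-c)\varphi_n}\le\norm{(V-v)\varphi_n}+\norm{\Pi_n(v-c)\varphi_n}\to0 .
\end{equation}

Given $\epsilon>0$, choose $C_\epsilon$ such that
$|\rho(\lambda)-\rho(c)|\le\epsilon+C_\epsilon|\lambda-c|$ on $\bbR$. Splitting
$\varphi_n$ into $\Pi_n\varphi_n$ and $(I-\Pi_n)\varphi_n$, we get from the
spectral theorem
\[
\norm{(\rho(A_n)-\rho(c))\varphi_n}\le\epsilon+C_\epsilon\norm{\Pi_n(A_n-c)\varphi_n}
+2\norm\rho_\infty\norm{(I-\Pi_n)\varphi_n}.
\]
The last two terms tend to zero, by \eqref{average} and Lemma \ref{Gap}.
\end{proof}

\section{Proof of Theorem \ref{Main}}

It remains to integrate Lemma \ref{MainLemma} over the centers and to discard the
other Landau levels.

\begin{proof}
Because $\rho$ has compact support and $2>2/\sigma$, we may assume that $p\le2$ in
\eqref{vanish}. Take $n$ so large that $\rho$ is supported in $[-1/\h,1/\h]$.
Below, $C$ stands for constants independent of $n$ and $w$.

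Consider first the levels $k\ne n$. Since $|\rho|(A_n)\le\norm\rho_\infty\Pi_n$,
Lemma \ref{Gap} and \eqref{fubini} give
\begin{equation}\label{others}
\sum_{k\ne n}\int_\bbC\inner{|\rho|(A_n)\varphi_{k,w}}{\varphi_{k,w}}\,dw
\le\norm\rho_\infty\norm V_{L^2}^2\sum_{k\ne n}\frac{\h^2}{(k-n)^2}\le C\h^2 .
\end{equation}

Next let $k=n$. From \eqref{decay} and $1+|w|\le(1+|z|)(1+|z-w|)$ we have
\[
|V(z)|\le C(1+|w|)^{-\sigma}(1+|z-w|)^\sigma .
\]
For $k=n$ the right-hand side of \eqref{moments} is at most $m!\,\calE^m$. Taking
$m\geq\sigma$, we conclude that $\norm{V\varphi_{n,w}}\le C(1+|w|)^{-\sigma}$. By
\eqref{vanish} and H\"older's inequality for the spectral measure of $A_n$ in the
unit vector $\varphi_{n,w}$,
\begin{equation}\label{dominate}
\inner{|\rho|(A_n)\varphi_{n,w}}{\varphi_{n,w}}
\le C\norm{A_n\varphi_{n,w}}^p=C\norm{V\varphi_{n,w}}^p\le C(1+|w|)^{-p\sigma}.
\end{equation}
The last function is integrable on $\bbC$, since $p\sigma>2$.

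By \eqref{others}, \eqref{dominate} and Proposition \ref{Trace}, the operator
$|\rho|(A_n)$ has finite trace; that is, $\rho(A_n)$ is of trace class. Now apply
Proposition \ref{Trace} to $\rho(A_n)$. As
$|\inner{\rho(A_n)f}{f}|\le\inner{|\rho|(A_n)f}{f}$ for every $f$, \eqref{others}
gives
\[
\pi\h\,\tr\rho(A_n)=\int_\bbC\inner{\rho(A_n)\varphi_{n,w}}{\varphi_{n,w}}\,dw+O(\h^2).
\]
The integrand tends to $\rho(\Vave(w))$ for every $w$, by Lemma \ref{MainLemma}.
In view of \eqref{dominate}, dominated convergence yields \eqref{szego}.
\end{proof}

\begin{remark}
The spectrum of $A_n$ lies within distance $\norm V_\infty$ of $(2/\h)\bbZ$. So
for large $n$ the trace in \eqref{szego} is the sum of $\rho$ over the rescaled
$n$-th cluster, which is contained in $[-\norm V_\infty,\norm V_\infty]$. If the
theorem is stated for that sum, the assumption of compact support can be dropped.
In particular every continuous $\rho$ which is $O(\lambda^2)$ at the origin is
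then admissible, whatever the value of $\sigma>1$.
\end{remark}

\begin{remark}
The range of $p$ in \eqref{vanish} cannot be enlarged. If
$V(x)=(1+|x|)^{-\sigma}$, then $\Vave(w)\sim|w|^{-\sigma}$ at infinity, and the
integral in \eqref{szego} diverges when $\rho(\lambda)=|\lambda|^{2/\sigma}$ near
the origin.
\end{remark}

\appendix
\section{The resolution of the identity}\label{Resolution}

Here we prove Proposition \ref{Trace}. Summing the exponential series gives the
following known formula (compare \cite[\S3]{PR}), with locally uniform
convergence:
\[
\sum_{k=0}^\infty\overline{\varphi_{k,w}(z)}\,\varphi_{k,w}(\zeta)
=\frac{e^{(z-w)(\bar\zeta-\bar w)/\h}}{\pi\h}\,\overline{g_w(z)}\,g_w(\zeta)
=\frac{g_\zeta(z)}{\pi\h}\,e^{2i\im(w(\bar z-\bar\zeta))/\h}.
\]
Let $f\in C_0^\infty(\bbC)$. Integrating against $f(z)\overline{f(\zeta)}$ and
setting $z=\zeta+u$, we obtain
\[
\sum_{k=0}^\infty|\inner f{\varphi_{k,w}}|^2
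=\frac1{\pi\h}\int_\bbC e^{2i\im(w\bar u)/\h}\,G(u)\,du,
\]
where
\[
G(u)=\int_\bbC f(\zeta+u)\,\overline{f(\zeta)}\,g_\zeta(\zeta+u)\,d\zeta .
\]
The function $G$ belongs to $C_0^\infty(\bbC)$, and $G(0)=\norm f^2$. The phase is
$\xi\cdot u$ with $\xi=\frac2\h(w_2,-w_1)$, and $dw=(\h/2)^2d\xi$. Fourier
inversion therefore gives
\begin{equation}\label{parseval}
\sum_{k=0}^\infty\int_\bbC|\inner f{\varphi_{k,w}}|^2\,dw
=\frac{(\h/2)^2(2\pi)^2}{\pi\h}\,G(0)=\pi\h\,\norm f^2 .
\end{equation}
Thus $f\mapsto(\pi\h)^{-1/2}\inner f{\varphi_{k,w}}$ extends to an isometry from
$L^2(\bbC)$ into the square-integrable functions of $(k,w)$. The extension is
given by the same formula, because convergence of $f$ in $L^2$ implies pointwise
convergence of $\inner f{\varphi_{k,w}}$. Hence \eqref{parseval} holds for all
$f\in L^2(\bbC)$.

If $T\ge0$, apply \eqref{parseval} to $f=T^{1/2}e_j$, where $(e_j)$ is an
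orthonormal basis, and sum over $j$. Since
\[
\sum_j\norm{T^{1/2}e_j}^2=\tr T,\qquad
\sum_j|\inner{T^{1/2}e_j}{\varphi_{k,w}}|^2=\inner{T\varphi_{k,w}}{\varphi_{k,w}},
\]
Tonelli's theorem gives the proposition in this case. The other case follows
because a trace class operator is a linear combination of four non-negative
trace class operators. \qed

\end{document}
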